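\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Exact Statistics of Noisy Excursions To and Back From Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bursts produced by the Hopf normal form with exact or broken square symmetry are analyzed in the presence of additive white noise. It is proved that, at every noise strength, bursts of amplitude at least $R$ occur at a rate asymptotic to a positive constant times $R^{-\alpha}$, with $\alpha$ given in closed form. For the convection model studied by Moehlis, $\alpha=(\sqrt{881}-29)/2\approx0.34$, in place of the value $1$ proposed there. For weak noise near an orbit which blows up, the amplitude distribution is found with a relative error which vanishes uniformly over all amplitudes. The return from such a burst stays random as the noise is removed, and its limiting distributions form a circle. Finally, all cubic coefficients off three threshold surfaces are classified as giving light tails, power-law bursts, or explosion.
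\end{abstract}

\section{Introduction}

Noise can prevent a dynamical system from blowing up, by pushing it off the orbits which reach infinity. What remains of the blow-up is a sequence of tall spikes. This has been proved for several planar systems~\cite{GHW,AKM,BHW,HM}. For complex polynomial equations, Herzog and Mattingly~\cite{HM} determined exactly which stationary moments are finite, and they gave heuristic and numerical evidence for a power law for the spike heights. The underlying process is the passage of a noisy trajectory near a saddle. For saddles at finite amplitude it was studied by Stone and Holmes~\cite{SH}, and limit theorems were proved by Bakhtin~\cite{Bak} and by Bakhtin, Chen and Pajor-Gyulai~\cite{BCP}.

Spikes of this kind occur in a four-dimensional model of binary fluid convection in a long container, which has the form of a Hopf bifurcation with broken D$_4$ symmetry~\cite{LK,MK98,MK00}. A burst takes the system toward a periodic orbit at infinity, and brings it back along a quasiperiodic one. Moehlis~\cite{M} added white noise to this model. By fitting a Gaussian to the incoming trajectories and linearizing a local map, he obtained a density for the burst amplitude $r_{\max}$ with tail $r_{\max}^{-2}$. This corresponds to $\PP(r_{\max}\ge R)\propto R^{-1}$. He also reported that noise turns an attracting heteroclinic cycle at infinity into a statistical limit cycle.

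In this paper the burst statistics are derived from the full stochastic equations. Theorem~\ref{tail} gives the exact asymptotics of the tail at every noise strength. The exponent is the ratio $\lambda_u/\lambda_s$ of two eigenvalues at infinity, as the local map of~\cite{M} suggests if it is not linearized. Theorem~\ref{weak} gives the whole distribution for weak noise near an orbit which blows up. The limit theorems of~\cite{Bak,BCP} concern windows whose width is a power of the noise strength, whereas this one holds uniformly down to arbitrarily small windows.

Theorem~\ref{return} shows that the effect of the noise on the state after the burst does not vanish with the noise, and that there is no zero-noise limit even in distribution. The idea that a limit cycle of the angular dynamics yields a circle of continuations past a singularity is due to Drivas and Mailybaev~\cite{DM}, who used deterministic regularizations. Here we find the probabilities which white noise assigns to these continuations. Finally, Theorem~\ref{rest} treats the other coefficient values. In particular, solutions explode almost surely for the heteroclinic example of~\cite{M}.

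\section{Evolution equations and the flow at infinity}

The model of~\cite{M} is
\begin{equation}\label{model}
\frac{dz_\pm}{dt}=[\lambda\pm\Delta\lambda+i(\omega\pm\Delta\omega)]z_\pm
+A(|z_+|^2+|z_-|^2)z_\pm+B|z_\pm|^2z_\pm+C\bar z_\pm z_\mp^2+\text{noise}.
\end{equation}
We read it as $dz=b(z)\,dt+\sqrt{2D}\,d\mathsf B$, where $\mathsf B$ is a standard Brownian motion in $\mathbb C^2=\mathbb R^4$ and $D>0$. The coefficients $A=A_R+iA_I$, $B$ and $C$ are complex. The real parameters $\lambda,\Delta\lambda,\omega,\Delta\omega$ are arbitrary throughout, so exact symmetry is included.

Following~\cite{Sw,MK00}, put
\[
r=|z|^2=e^h=1/\rho,\qquad
n=\rho\,\bigl(2\operatorname{Re}z_+\bar z_-,\ 2\operatorname{Im}z_+\bar z_-,\ |z_+|^2-|z_-|^2\bigr)\in S^2,
\qquad d\tau=r\,dt .
\]
The common phase of $z_\pm$ decouples. In the time $\tau$, the pair $(r,n)$ is a diffusion with generator
\begin{equation}\label{gen}
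\cL=\cX+4\epsilon^2(\partial_h^2+\partial_h+\Delta_{S^2}),\qquad \epsilon=\sqrt D\,\rho .
\end{equation}
The vector field $\cX$ is smooth in $(\rho,n)$, and is given by
\begin{equation}\label{flow}
\frac{d\rho}{d\tau}=-g(n)\rho+O(\rho^2),\qquad
\frac{dn_i}{d\tau}=(g_i-g(n))n_i+I_in_jn_k+O(\rho).
\end{equation}
Here $\{i,j,k\}=\{1,2,3\}$, $g(n)=\sum g_in_i^2$, and the three pairs $(g_i,I_i)$ are
\[
(2A_R+B_R+C_R,\,-B_I-C_I),\quad (2A_R+B_R-C_R,\,B_I-C_I),\quad (2A_R+2B_R,\,2C_I).
\]
Note that $I_1+I_2+I_3=0$. We relabel the axes $e_i$ so that $g_1\ge g_2\ge g_3$.

Let $\cX_0$ be the restriction of $\cX$ to the sphere $\rho=0$, which is Swift's spherical system~\cite{Sw}. Both $\cX_0$ and $g$ are invariant under half-turns about the axes. Define
\[
\kappa=I_2I_3-(g_1-g_2)(g_1-g_3),
\]
and let $G$ be the supremum of $g_2$ and of the $\tau$-averages of $g$ over the periodic orbits of $\cX_0$.

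If $\kappa>0$ we may assume $I_2,I_3>0$, by changing the sign of $n_1$. The function $q=I_3n_2^2-I_2n_3^2$ then satisfies
\begin{equation}\label{q}
\cX_0q=-2(g-g_3)q+2(g_2-g_3)I_3n_2^2 .
\end{equation}

\begin{lemma}\label{geom}
Let $\kappa>0$ and $g_2>g_3$. The only equilibria of $\cX_0$ are the $\pm e_i$. The points $\pm e_1$ are saddles, with unstable direction in $\{q>0\}$ and stable direction in $\{q<0\}$. The Jacobian determinant at $\pm e_2$ is positive. Moreover $\cX_0q>0$ on $\{q\le0\}\setminus\{\pm e_1,\pm e_3\}$, so all periodic orbits lie in $\{q>0\}$.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{q}. The Jacobian at $e_1$ is
$\left(\begin{smallmatrix}g_2-g_1&I_2\\ I_3&g_3-g_1\end{smallmatrix}\right)$,
with determinant $-\kappa$. An eigenvector $(1,v)$ satisfies $I_3-I_2v^2=(g_2-g_3)v$, and the unstable one has $v>0$. This gives the two directions. The determinant at $e_2$ is $|I_1I_3|-(g_1-g_2)(g_2-g_3)$, which is positive because $|I_1I_3|>I_2I_3$ and $\kappa>0$.

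An equilibrium off the axes has $n_1n_2n_3\ne0$, and therefore $n_i^2=(g-g_j)(g-g_k)/(I_jI_k)$. Taking $i=1$ gives $g\in(g_2,g_1]$. The sum of the three expressions is affine in $g$, since $\sum I_i=0$. By the signs of the two determinants, it is less than $1$ at $g=g_1$ and at $g=g_2$. This contradicts $|n|=1$.
\end{proof}

We also use the following standard averaging device.

\begin{lemma}\label{avg}
Let $\cK\subset S^2$ be compact, and forward or backward invariant under the flow $\Phi$ of $\cX_0$. If $g$ has negative mean for every invariant probability measure on $\cK$, then $g+\cX_0\psi<0$ on $\cK$ for some smooth $\psi$. The same holds with both signs reversed.
\end{lemma}

\begin{proof}
Limits of long time averages are invariant measures. Hence $\bar g=H^{-1}\int_0^Hg\circ\Phi_\tau\,d\tau$ is negative on $\cK$ when $|H|$ is large and $H$ has the appropriate sign. The function $\psi=H^{-1}\int_0^H\int_0^\tau g\circ\Phi_{\tau'}\,d\tau'd\tau$ satisfies $g+\cX_0\psi=\bar g$.
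\end{proof}

\section{Effect of noise on the burst amplitudes}

In this section and the next we assume that the coefficients lie in the \emph{bursting regime}
\begin{equation}\label{regime}
g_1>0,\qquad \kappa>0,\qquad g_2>g_3,\qquad G<0 .
\end{equation}
Nothing is assumed about the number or the hyperbolicity of the periodic orbits. The saddles $(\rho,n)=(0,\pm e_1)$ have eigenvalues $\lambda_u>0$ and $-\lambda_{ss}<0$ on the sphere, and $-\lambda_s=-g_1$ transverse to it. Set
\begin{equation}\label{alpha}
\alpha=\frac{\lambda_u}{\lambda_s}=\frac{\sqrt{(g_2-g_3)^2+4I_2I_3}+g_2+g_3-2g_1}{2g_1}.
\end{equation}
We first check that the convection model of~\cite{MK98,M} is covered.

\begin{proposition}
The coefficients $A=1-1.5i$, $B=-2.8+5i$, $C=1+i$ satisfy \eqref{regime}, and $\alpha=(\sqrt{881}-29)/2$.
\end{proposition}

\begin{proof}
Here $(g_i)=(0.2,-1.8,-3.6)$, $(I_i)=(-6,4,2)$ and $\kappa=0.4$, so only $G<0$ needs proof. On a periodic orbit write $n_1=\tanh\zeta$ and $v=n_3/n_2=\tan\vartheta$. Then
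\[
(1+v^2)\dot\vartheta=n_1(2-4v^2)-1.8v,\qquad (1+v^2)\dot\zeta=n_1(2+3.8v^2)-6v .
\]
Since $q>0$, we have $v^2<1/2$. At an extremum of $v$ we have $1.8|v|\le2-4v^2$, so $|v|<0.52$ on the whole orbit.

Let $\Pi(\vartheta)$ be continuous and piecewise linear, with value $0$ at $v=-0.52$. Give it the slopes $k=10/3,\,2,\,1$ for $v$ in $[-0.52,-0.25]$, $[-0.25,0]$, $[0,0.52]$ respectively. Then $\Pi>0.78$ on the second interval, and $\Pi<1.8$ everywhere. We have
\[
(1+v^2)(k\dot\vartheta-\dot\zeta)=n_1[2k-2-(4k+3.8)v^2]+(6-1.8k)v .
\]
Where $\zeta>\Pi$, the right side is nonnegative. Indeed, on the first interval it is at least $n_1(4.66-17.2v^2)$. On the second, $n_1>1/2$ and it is at least $1.26n_1-0.6$. On the third it is at least $v(4.2-7.8v)$.

Thus $\zeta-\Pi$ cannot increase while it is positive. The orbit surrounds $e_2$ or $-e_2$, so it meets $\zeta=0$. Hence $\zeta<1.8$ on it, and by symmetry $|\zeta|<1.8$. Therefore $g\le0.2-2/\cosh^2(1.8)<-0.007$ on every periodic orbit.
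\end{proof}

Fix any $D_0>0$ and let $0<D\le D_0$. Fix also a level $r_0$ which is large in terms of $D_0$ and the coefficients. A \emph{burst} begins when $r$ reaches $2r_0$, and ends when $r$ next equals $r_0$. Its amplitude $r_{\max}$ is the largest value of $r$ in between. Let $u_R(z)$ be the probability of reaching $r\ge R$ before $r=r_0$, starting from $z$.

\begin{theorem}\label{tail}
Under \eqref{regime}, solutions of \eqref{model} almost surely do not explode, and there is a unique stationary distribution. As $R\to\infty$,
\[
R^\alpha u_R(z)\to c_D(z)\in(0,\infty)
\]
locally uniformly on $\{r>r_0\}$. The long-run number of bursts per unit time with $r_{\max}\ge R$ is asymptotic to $\nu_DR^{-\alpha}$, for a constant $\nu_D\in(0,\infty)$. For every initial condition and every $v>0$,
\begin{equation}\label{frechet}
\lim_{t\to\infty}\PP\Bigl(\max_{[0,t]}r\le v\,t^{1/\alpha}\Bigr)=\exp(-\nu_Dv^{-\alpha}).
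\end{equation}
\end{theorem}

The proof uses a quantity $J$ which is almost conserved near the saddles and which determines the amplitude. The noise makes $J$ diffuse, so solutions of the heat equation in $J$ are almost harmonic for $\cL$. A Lyapunov function controls the error. As in~\cite{AKM,HM}, this function is built from the dominant part of the generator near the orbits which blow up.

Below, $c$ and $K$ are positive constants which may change from line to line and do not depend on $D$ or $R$. The variable $N$ is standard normal, and $\varphi_\ell$ is the density of $\ell N$.

\subsection{Coordinates near the saddles}

Near each saddle choose smooth coordinates $(\tilde x,y,\rho)$, with $y$ a function of $n$, in which the stable and unstable manifolds of $\cX$ are $W^s=\{\tilde x=0\}$ and $W^u=\{y=\rho=0\}$. The function $f=\cX\log|\rho^\alpha\tilde x|$ is smooth, and vanishes at the saddle. With $\Phi$ now the flow of $\cX$, put
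\[
x=\text{const}\cdot\tilde x\exp\Bigl(\int_0^\infty f(\Phi_\tau(0,y,\rho))\,d\tau-\int_{-\infty}^0f(\Phi_\tau(\tilde x,0,0))\,d\tau\Bigr),
\qquad J=\rho^\alpha x .
\]
The integrands and their derivatives decay exponentially, so $x$ is smooth. By construction $\cX\log|J|$ vanishes on $W^s\cup W^u$. Hence
\begin{equation}\label{J}
|\cX J|\le K\rho^\alpha x^2(|y|+\rho).
\end{equation}

Let $x_0(n)=x|_{\rho=0}$. Taking the union over the two saddles, define
\[
\cB=\{|x_0|<\delta,\ |y|<\delta'\},\qquad
\cS=\{|x_0|\le2\delta,\ \delta'\le|y|\le2\delta'\},\qquad
\cA=\{q\ge0\}\setminus\cB .
\]
By Lemma~\ref{geom}, $\cS\subset\{q<0\}$ if $\delta'$ and $\delta/\delta'$ are small. Let $\chi=\chi_0(x_0/\delta)\chi_0(y/\delta')$. Here $\chi_0$ is smooth and even, equals $1$ on $[0,1]$, and decreases to $0$ on $[1,2]$, vanishing beyond. For large $r$, the flow increases $|x_0|$ where $\delta\le|x_0|\le2\delta$. Therefore
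\begin{equation}\label{chi}
\cX\chi\le K\one_\cS,\qquad\text{and}\qquad g\ge c\ \text{ on }\operatorname{supp}\chi .
\end{equation}

The compact set $\cA$ is forward invariant under $\cX_0$. After a fixed time its orbits lie in $\{q>0\}\setminus\operatorname{supp}\chi$. By the Poincar\'e--Bendixson theorem, its ergodic measures are carried by $\pm e_2$ or by periodic orbits. Since $G<0$, Lemma~\ref{avg} gives a function $\psi$, invariant under the half-turns, with
\begin{equation}\label{psi}
g+\cX_0\psi\le-c\quad\text{near }\cA .
\end{equation}

Consider the limiting motion $dn/d\tau=\cX_0$, $dh/d\tau=g$ along $W^u$. Near the saddle, $r$ grows and $J$ is constant. The orbit then enters $\cA$, so by \eqref{psi} the maximum of $r$ is a finite multiple of $|J|^{-1/\alpha}$. On $W^u$ the equation $\cX_0x=\alpha gx$ determines $x$ up to a factor. Thus $x$ is odd under the half-turn about $e_1$, and the multiple is the same on both branches. We choose the constant in $x$ so that
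\begin{equation}\label{peak}
\max r=|J|^{-1/\alpha}\quad\text{for the limiting motion along }W^u .
\end{equation}

Next we define the variance which the noise has yet to add to $J$. Let
\[
\Gamma(f_1,f_2)=4(\partial_hf_1\,\partial_hf_2+\nabla_nf_1\cdot\nabla_nf_2),
\]
and on $W^s$ set
\begin{equation}\label{ell}
\ell^2=\int_0^\infty\bigl(2\epsilon^2\Gamma(J,J)\bigr)\circ\Phi_\tau\,d\tau=\epsilon^2\rho^{2\alpha}v_0(y,\rho).
\end{equation}
The function $v_0$ is smooth, positive and independent of $D$. The last expression extends $\ell$ off $W^s$. With $w=|x|+\epsilon$, we then have
\begin{equation}\label{ell2}
|\cX\ell^2+2\epsilon^2\Gamma(J,J)|\le K\epsilon^2\rho^{2\alpha}|x|,\qquad |J|+\ell\asymp\rho^\alpha w .
\end{equation}

\begin{lemma}\label{heat}
Let $\Psi=\E f(J+\ell N)$. Suppose that at a given point $|\partial_J^j\Psi|\le H(|J|+\ell)^{-j}$ for $0\le j\le4$. Then at that point
\[
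|\cL\Psi|\le KH\bigl(\epsilon+|x|(|y|+\rho)\bigr),\qquad \epsilon^2\Gamma(\Psi,\Psi)^{1/2}\le KH\epsilon .
\]
\end{lemma}

\begin{proof}
Let primes denote $\partial_J$. Since $\partial\Psi/\partial(\ell^2)=\Psi''/2$,
\[
\cL\Psi=\Psi'\,\cL J+\tfrac12\Psi''\,[\cL\ell^2+2\epsilon^2\Gamma(J,J)]
+\Psi'''\,\epsilon^2\Gamma(J,\ell^2)+\tfrac14\Psi''''\,\epsilon^2\Gamma(\ell^2,\ell^2).
\]
By \eqref{J} and \eqref{ell2}, the four coefficients are bounded by $K$ times
\[
\rho^\alpha\bigl(x^2(|y|+\rho)+\epsilon^2\bigr),\qquad \rho^{2\alpha}\epsilon^2w,\qquad \rho^{3\alpha}\epsilon^4,\qquad \rho^{4\alpha}\epsilon^6 .
\]
This gives the first bound. The second follows from $\Gamma(\Psi,\Psi)^{1/2}\le KH/w$.
\end{proof}

\subsection{A Lyapunov function}

We measure the distance from the usual route of a burst by the $C^2$ function
\[
s(n)=\chi y^2+K_0\max(-q,0)^3 .
\]
Its zeros lie in $\cA\cup(\cB\cap\{y=0\})$. Since $g_3<g_2\le G<0$, there is a neighborhood $\mathcal U$ of $\pm e_3$ on which $g\le-c$ and $q\le-c$. We have $\cX_0y^2\le-cy^2$ on $\operatorname{supp}\chi$. Together with \eqref{q} and \eqref{chi}, this shows that for large $K_0$,
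\begin{equation}\label{s}
\cX_0s\le-cs\ \text{ outside }\mathcal U,\qquad \cX_0s\le0\ \text{ in }\mathcal U .
\end{equation}

Choose a large integer $k\ge3+\alpha$, and then a small $\eta\in(0,1/k]$. Next choose $\beta\in(1/2,1)$ and $\gamma>0$ with $\alpha-\eta/2<\gamma<\alpha\beta$. Define
\[
V_0=r^\gamma e^{\gamma\psi},\qquad
V_1=\chi\,r^{\gamma-\alpha\beta}\,\E|J+\ell N|^{-\beta}\asymp\chi r^\gamma w^{-\beta},\qquad
V_2=r^{2+\alpha}(s-\rho^\eta)_+^k .
\]
Let $\cE=\{s\ge2\rho^\eta\}$. For large $r$, it contains all points whose direction lies in a given compact subset of $\{q<0\}$, such as $\cS$. Also
\begin{equation}\label{E}
V_2\ge r^{1+\alpha}\ \text{ on }\cE,\qquad \chi|y|\le\sqrt s\le K(\rho^{\eta/2}+\one_\cE).
\end{equation}

\begin{lemma}\label{lyap}
For suitable $K_1,K_2,r_0$, the function $V=V_0+K_1V_1+K_2D^{-1/2}V_2$ satisfies $\cL V\le-cV$ on $\{r\ge r_0\}$, for all $D\le D_0$.
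\end{lemma}

\begin{proof}
By \eqref{psi}, $\cL V_0\le-cV_0$ for directions near $\cA$. The remaining directions with $\chi\le1/2$ lie in a compact subset of $\{q<0\}$. Hence
\[
\cL V_0\le-cV_0+K(V_1+V_2).
\]

By scaling, Lemma~\ref{heat} applies to $\Psi=\E|J+\ell N|^{-\beta}$ with $H=K\Psi$. The factor $r^{\gamma-\alpha\beta}$ contributes at most $-cV_1$ to $\cL V_1$, because $g\ge c$ on $\operatorname{supp}\chi$. The terms estimated in Lemma~\ref{heat} contribute at most $K\epsilon V_1+Kr^\gamma\chi(|y|+\rho)$. The terms with derivatives of $\chi$ are at most $Kr^\gamma\epsilon^{-\beta}$ on $\cS$. Elsewhere they are supported in $\{w\ge\delta/2\}$, and are at most $Kr^\gamma\epsilon$ by \eqref{chi}. Using \eqref{E},
\[
\cL V_1\le-cV_1+K\rho^{\eta/2}V_0+KD^{-1/2}V_2 .
\]

Put $\tilde s=s-\rho^\eta$ and consider the set $\tilde s>0$. Outside $\mathcal U$, for small $\eta$ and large $r$,
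\[
\cX\tilde s\le-cs+K\rho+K\eta\rho^\eta\le-c\tilde s/2 .
\]
So $\cX V_2\le-V_2$ there, if $k$ is large. In $\mathcal U$ we have $\tilde s\ge c$, $\cX\tilde s\le K\rho^\eta$ and $g\le-c$, so $\cX V_2\le-cV_2$. The diffusion term is at most $K\epsilon^2r^{2+\alpha}\tilde s^{\,k-2}$. Young's inequality now gives
\[
\cL V_2\le-cV_2+Kr^{2+\alpha}\epsilon^k\le-cV_2+K\sqrt D\,\rho .
\]
Add the three inequalities, taking $K_1$, then $K_2$, then $r_0$ large.
\end{proof}

Let $Z_\tau$ be the process in the time $\tau$, and let $T$ be the first time with $r=r_0$. Lemma~\ref{lyap} shows that $V(Z_{\tau\wedge T})$ is a supermartingale, and that
\begin{equation}\label{occ}
\E_z\int_0^TV(Z_\tau)\,d\tau\le KV(z),\qquad u_R(z)\le KV(z)R^{-\gamma}.
\end{equation}
So bursts have finite amplitude and bounded mean duration, and there is no explosion. The diffusion is elliptic. By the standard theory of recurrent diffusions~\cite[Ch.~4]{Kh}, it has a unique stationary distribution, and the starting points of successive bursts form a uniformly ergodic Markov chain.

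\subsection{Proof of the power law}

Put $a=R^{-\alpha}$. For $\phi\in C_c^\infty(-3,3)$ with $0\le\phi\le1$, let
\[
F_\phi=\chi\Psi,\qquad \Psi=\E\,\phi\bigl((J+\ell N)/a\bigr).
\]
Constants may now depend on $\phi$. Fix $L$ with $L^\alpha\delta\ge12$ and $\log L>2\max|\psi|$. Let $S$ be the first time with $r=R/L$.

\medskip\noindent\emph{Step 1: $F_\phi$ is almost harmonic.} We claim that
\begin{equation}\label{LF}
|\cL F_\phi|\le KaV\qquad\text{for }r_0\le r\le R/L .
\end{equation}
Lemma~\ref{heat} applies with $H=Ka/(|J|+\ell)\asymp ar^\alpha/w$. To see this, differentiate $\phi$ when $|J|+\ell\le6a$, and differentiate the Gaussian density otherwise. Thus
\[
\chi|\cL\Psi|\le Kar^\alpha\chi\,(\epsilon/w+|y|+\rho).
\]
Since $\epsilon/w\le(\epsilon/w)^\beta$ and $\gamma\ge\alpha-\beta$, the first term is at most $KaV_1$. By \eqref{E}, the other two are at most $Ka(V_0+V_2)$.

On $\cS$, the terms with derivatives of $\chi$ are at most $KH\le KaD^{-1/2}r^{1+\alpha}\le KaV$. Elsewhere they are supported in $\{|x|\ge\delta/2\}$, where $|J|\ge6a$ by the choice of $L$. There $\Psi\le Ka\ell/J^2\le Kar^\alpha\epsilon$, and also $H\epsilon\le Kar^\alpha\epsilon\le KaV_0$. This proves \eqref{LF}.

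\medskip\noindent\emph{Step 2: comparison with $u_R$.} Let $\phi_-$ be supported in $(-1,1)$, and let $\phi_+=1$ on $[-1,1]$. We claim that as $R\to\infty$,
\begin{equation}\label{compare}
F_{\phi_-}-o(1)\le u_R\le F_{\phi_+}+o(1)\qquad\text{on }\{r=R/L\}\setminus\cE,
\end{equation}
uniformly in the point and in $D$.

By compactness we may assume that the starting directions converge to some $n$ with $s(n)=0$. By \eqref{gen}, on bounded $\tau$-intervals the process $(r/R,n)$ converges to the limiting motion. Also $\ell/a\to0$. So $F_\phi\to\phi(L^\alpha x_0(n))$ if $n\in\cB$, and $F_\phi\to0$ if $n\in\cA$.

If $n\in\cB$ and $L^\alpha|x_0|<1$, the limiting motion reaches $r/R>1$ by \eqref{peak}. Hence $u_R\to1$. If $L^\alpha|x_0|=1$ there is nothing to prove. In the remaining cases the limiting motion keeps $r/R<1$, by \eqref{peak} or by \eqref{psi} and the choice of $L$. At a large fixed time $\tau$ it has $r/R\le Ke^{-c\tau}$, and it lies in an open set where $V=V_0$. By \eqref{occ}, $\limsup u_R\le Ke^{-c\gamma\tau}$. Hence $u_R\to0$, and \eqref{compare} follows.

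\medskip\noindent\emph{Step 3: a bound of the right order.} By Dynkin's formula,
\begin{equation}\label{dynkin}
M_\phi(z):=\E_z[F_\phi(Z_S);S<T]=F_\phi(z)+\E_z\int_0^{S\wedge T}\cL F_\phi\,d\tau-\E_z[F_\phi(Z_T);T<S].
\end{equation}
By \eqref{E}, $\PP_z(S<T,\,Z_S\in\cE)\le KV(z)R^{-1-\alpha}$. The strong Markov property and \eqref{compare} therefore give
\begin{equation}\label{sandwich}
M_{\phi_-}(z)-e_R\le u_R(z)\le M_{\phi_+}(z)+e_R,\qquad e_R=o(1)\bigl(u_{R/L}(z)+aV(z)\bigr).
\end{equation}

Let $z$ range over a compact subset of $\{r\ge r_0\}$. On it, $V\le KD^{-1/2}$ and $F_\phi\le Ka\chi D^{-1/2}$. Put $U(R)=\sup_{z,D}\sqrt D\,R^\alpha u_R(z)$. By \eqref{occ}, \eqref{LF} and \eqref{sandwich}, $U(R)\le K+o(1)U(R/L)$. Since $U$ is locally bounded, it is bounded. That is,
\begin{equation}\label{apriori}
u_R(z)\le Ka/\sqrt D,\qquad e_R=o(a/\sqrt D),
\end{equation}
uniformly in $D\le D_0$ and in $z$ in compact sets.

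\medskip\noindent\emph{Step 4: the limit.} Fix $D$. As $a\to0$, $a^{-1}F_\phi\to(\int\phi)F$ locally in $C^2$, where $F=\chi\varphi_\ell(J)$. By \eqref{occ} and \eqref{LF}, dominated convergence applies in \eqref{dynkin}. Since both $\int\phi_\pm$ can be taken arbitrarily close to $2$, we obtain
\begin{equation}\label{const}
R^\alpha u_R(z)\to c_D(z)=2\Bigl(F(z)+\E_z\int_0^T\cL F\,d\tau-\E_zF(Z_T)\Bigr).
\end{equation}

For fixed $D$, this gives $c_D=2F+O(V)$. On the line $x=y=0$ we have $F\asymp r^{1+\alpha}$, while $V\asymp r^{\gamma+\beta}$ is of lower order. So $c_D>0$ somewhere. The functions $R^\alpha u_R$ are nonnegative and locally bounded, and they solve $b\cdot\nabla u+D\Delta u=0$. By interior estimates the convergence is locally uniform, and $c_D$ solves the same equation. By the strong maximum principle, $c_D>0$ everywhere.

\medskip\noindent\emph{Step 5: successive bursts.} Let $z_1,z_2,\dots$ be the starting points of the bursts. Let $\bar c$ be the stationary mean of $c_D(z_j)$, and $\bar t$ the stationary mean time between bursts. The ergodic theorem gives the stated rate, with $\nu_D=\bar c/\bar t$.

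Now let $m\to\infty$ with $mR^{-\alpha}\to\mu\in(0,\infty)$. The product
\[
\prod_{j\le m}\frac{\one\{r_{\max}^{(j)}<R\}}{1-u_R(z_j)}
\]
has mean $1$, and is bounded by \eqref{apriori}. The product of its denominators tends almost surely to $e^{-\mu\bar c}$. So the probability that the first $m$ amplitudes are all below $R$ tends to $e^{-\mu\bar c}$. The number of bursts up to time $t$ is almost surely asymptotic to $t/\bar t$, and \eqref{frechet} follows. This completes the proof of Theorem~\ref{tail}. \qed

\medskip
For the convection model, the mean burst amplitude is therefore infinite, and the record amplitude is of order $t^{1/\alpha}$ with $1/\alpha\approx2.93$. The theorem applies equally when $\Delta\lambda=\Delta\omega=0$. So the noise-induced bursts which~\cite{M} found for exact symmetry and large enough noise occur for every $D>0$, with the same exponent.

\section{Weak noise and the return from infinity}

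Weak noise has its largest effect when the incoming trajectory is within $O(\sqrt D)$ of $W^s$. Let $z_*(t)$, $0\le t<t_*$, be a noise-free solution which blows up with $n\to e_1$ or $n\to-e_1$. Start the noisy solution at $z_*(0)+\sqrt D\,\xi$, where $\xi\in\mathbb R^4$ is fixed.

Since $\lambda_{ss}=\lambda_u+2g_1-g_2-g_3>g_1$, we have $s=O(\rho^2)$ along $z_*$. Fix $t_0<t_*$ such that, from $t_0$ on, $z_*$ satisfies $n\in\cB$, $r>2r_0$ and $s<\rho^\eta$. In this section, $r_{\max}$ is the maximum of $r$ from time $t_0$ until $r\le r_0$.

By \eqref{J}, the gradient of $b\cdot\nabla J$ vanishes on $W^s$. Hence $p(t)=\nabla J(z_*(t))$ solves the adjoint equation $\dot p=-b'(z_*)^{\mathsf T}p$. Use this equation to extend $p$ back to $t=0$, and set
\[
m=p(0)\cdot\xi,\qquad \sigma^2=2\int_0^{t_*}|p|^2dt\in(0,\infty),\qquad X=m+\sigma N .
\]

\begin{theorem}\label{weak}
Under \eqref{regime},
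\[
\lim_{D\to0}\ \sup_{R>0}\ \left|\frac{\PP(r_{\max}\ge R)}{\PP(\sqrt D\,|X|\le R^{-\alpha})}-1\right|=0 .
\]
\end{theorem}

\begin{proof}
It suffices to consider sequences with $D\to0$ and $a/\sqrt D\to a_*\in[0,\infty]$. The case $a_*=\infty$ follows from the others by monotonicity in $R$, since both probabilities then tend to $1$. So let $a_*<\infty$, which forces $R\to\infty$.

On a small neighborhood $\mathcal O$ of $z_*(t_0)$ we have $V_2=0$, and so $V\le KD^{-\beta/2}$. For $z\in\mathcal O$, the integral in \eqref{dynkin} is therefore $O(aD^{-\beta/2})$.

The last term of \eqref{dynkin} obeys the same bound. Let $\chi_1(\rho)$ be smooth and nondecreasing, with $\chi_1=0$ for $r\ge2r_0$ and $\chi_1=1$ at $r=r_0$. By \eqref{chi},
\[
\cL(\chi\chi_1)\le K(\one_\cS+D)\le K\sqrt D\,V .
\]
So \eqref{occ} gives $\E_z\chi(Z_T)\le K\sqrt D\,V(z)$, and hence $\E_zF_\phi(Z_T)\le KaV(z)$. Since $\beta<1$, \eqref{sandwich} and \eqref{apriori} yield
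\begin{equation}\label{local}
F_{\phi_-}-o(a/\sqrt D)\le u_R\le F_{\phi_+}+o(a/\sqrt D)\qquad\text{uniformly on }\mathcal O .
\end{equation}

With probability $1-o(1)$, the solution stays within a small fixed distance of $z_*$ up to time $t_0$. On the opposite event, stop it when it first reaches that distance. The mean number of bursts which can begin in a time $t_0$ is bounded uniformly in $D$. By \eqref{apriori}, this event contributes $o(a/\sqrt D)$ to $\PP(r_{\max}\ge R)$.

Linearizing the equation on $[0,t_0]$ and using \eqref{ell}, we find that at time $t_0$
\[
\frac J{\sqrt D}\Rightarrow m+\sqrt2\int_0^{t_0}p\cdot d\mathsf B,\qquad \frac{\ell^2}D\to2\int_{t_0}^{t_*}|p|^2dt .
\]
On $\mathcal O$,
\[
\frac{\sqrt D}aF_\phi=\int\phi(v)\,\varphi_{\ell/\sqrt D}\Bigl(\frac{av-J}{\sqrt D}\Bigr)dv
\]
is bounded, and depends continuously on $(a,J,\ell)/\sqrt D$. Its expectation therefore tends to $\int\phi(v)\varphi_\sigma(a_*v-m)\,dv$. By \eqref{local},
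\[
\frac{\sqrt D}a\,\PP(r_{\max}\ge R)\to\int_{-1}^1\varphi_\sigma(a_*v-m)\,dv>0 .
\]
The quantity $(\sqrt D/a)\,\PP(\sqrt D|X|\le a)$ has the same limit.
\end{proof}

Thus $1/r_{\max}$ behaves like $(\sqrt D\,|X|)^{1/\alpha}$. When $|m|\gg\sigma$, expanding this about $X=m$ gives a Gaussian for $1/r_{\max}$, which is the form fitted in~\cite{M}. The expansion describes the bulk of the distribution. The tail comes from $X$ near $0$, where the expansion fails.

We now follow the trajectory back down. Put $l=-\log r-\psi(n)$. By \eqref{psi}, $l$ increases along the noise-free flow when $r$ is large and $n$ is near $\cA$. Fix a sufficiently negative $l_1$, independent of $D$. The surface $l=l_1$ is then a cross-section at finite amplitude for the returning orbits. Let $n_D$ be the direction at which the noisy solution first meets this surface after its first exit from $\cB$ following $t_0$.

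Assume that $g_1+g_3>2g_2$, as is true for the convection model. Then $\pm e_2$ are sources. By the Poincar\'e--Bendixson theorem, the two branches of $W^u$ converge to two symmetry-related periodic orbits $\cC_\pm$, labeled by the sign of $x$. These lie on opposite sides of $n_2=0$. Let $\Lambda=-\oint_{\cC_\pm}g\,d\tau>0$.

\begin{theorem}\label{return}
Assume \eqref{regime} and $g_1+g_3>2g_2$. There are two disjoint simple closed curves $Y_\pm:\mathbb R/\Lambda\mathbb Z\to S^2$ such that the weak limit points of the law of $n_D$, as $D\to0$, are exactly the measures
\[
\mu_\theta=\text{law of }\ Y_{\operatorname{sgn}X}\bigl(\theta-\alpha^{-1}\log|X|\bigr),\qquad\theta\in\mathbb R/\Lambda\mathbb Z .
\]
Each $\mu_\theta$ has no atoms, and its support is the union of the two curves. The $\mu_\theta$ are pairwise distinct. In particular, $n_D$ does not converge in distribution.
\end{theorem}

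\begin{proof}
\emph{The exit from $\cB$.} On $\cE$ we have $V\ge cD^{-1/2}$. So the probability of reaching $\cE$ from $\mathcal O$ before $T$ is $O(D^{(1-\beta)/2})$. In $\cB$ the process $\rho$ is a supermartingale, and the solution follows $z_*$ up to any fixed $t<t_*$. With probability tending to one, the exit therefore occurs before $T$, with $x_0=\pm\delta$ and $|y|\le2\rho^{\eta/2}$. Moreover the exit value of $\rho$ tends to zero in probability.

Inside $\cB$ there are no cutoff terms, so \eqref{LF} holds there for all $r\ge r_0$ and all $\phi\in C_c^\infty(\mathbb R)$. Take $a=\sqrt D$ and apply Dynkin's formula from $t_0$ to the exit. The error is $O(D^{(1-\beta)/2})$, and $\ell/\sqrt D\to0$ at the exit. Hence the exit value $X_D$ of $J/\sqrt D$ converges in law to $X$. The exit value $l_0$ of $l$ satisfies
\begin{equation}\label{l0}
-l_0=u_D-\alpha^{-1}\log|X_D|+o(1),\qquad u_D=-\frac{\log D}{2\alpha}+\text{const}.
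\end{equation}
By symmetry, the constant is the same for both signs. We fix one sign and omit it.

\emph{The descent.} With $l$ as time, the noise-free equation is $dn/dl=Q(n)+O(e^l)$ in the $C^1$ sense, where $Q=-\cX_0/(g+\cX_0\psi)$. Parametrize $\cC$, and the branch $n^u$ of $W^u$ starting at $|x_0|=\delta$, as orbits of $Q$. Then $\cC$ has period $\Lambda$.

Since $\cC$ attracts an orbit, its Floquet multiplier is at most $1$. For some large $H$, the time-$H$ map of $Q$ therefore has derivative of norm less than $e^{\eta H/4}$ on $\cC$. If $l_1$ is sufficiently negative, the same bound holds near $\cC$ for the noise-free maps from $l$ to $l+H\le l_1$. The branch $n^u$ stays close to $\cC$ after a bounded number of steps. So, near $n^u$ or $\cC$, an error made at $l'$ is amplified by at most $Ke^{\eta(l-l')/4}$ by time $l$.

Let $\bar n_{l_0}$ be the noise-free solution with $\bar n_{l_0}(l_0)=n^u(0)$. Summing the errors $O(e^{l'})$ over the steps gives
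\begin{equation}\label{shadow}
|\bar n_{l_0}(l)-n^u(l-l_0)|\le Ke^l,\qquad l_0\le l\le l_1 .
\end{equation}

In the step starting at $l$, the noise has amplitude $O(\sqrt D\,e^l)$. By the Doob and Gronwall inequalities and transversality, it moves the next crossing by at most $KD^{1/4}e^{l/2}$, except with probability $K\sqrt D\,e^l$. The initial error is $O(e^{\eta l_0/2})$. Summing again, with probability tending to one,
\begin{equation}\label{noisy}
|n_D-\bar n_{l_0}(l_1)|\le K(e^{\eta l_0/4}+D^{1/4}).
\end{equation}
In both sums the accumulated error stays small, so by induction the paths remain where the amplification bound is valid.

\emph{The solutions coming from infinity.} For each $\theta$ there is a noise-free solution $Y(\theta,l)$, $l\le l_1$, with
\[
|Y(\theta,l)-\cC(\theta+l)|\le Ke^l .
\]
To obtain it, start at $\cC(\theta+l')$ at time $l'$, argue as for \eqref{shadow}, and let $l'\to-\infty$ along a subsequence. It is unique, because two such solutions differ by at most $Ke^{l'}e^{\eta(l-l')/4}$ for every $l'<l$. Uniqueness and compactness make $Y(\theta)=Y(\theta,l_1)$ continuous. Backward uniqueness of solutions makes it injective modulo $\Lambda$.

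Project $n^u$ onto $\cC$ to get a continuous real function $\Theta$ with $n^u(u)-\cC(\Theta(u))\to0$ as $u\to\infty$. Continuity of the flow gives $\Theta(u+u')-\Theta(u)\to u'$, locally uniformly in $u'$. Suppose that $l_0\to-\infty$ with $\Theta(-l_0)\to\theta$ modulo $\Lambda$. By \eqref{shadow} and uniqueness, $\bar n_{l_0}(l_1)\to Y(\theta)$. Combining this with \eqref{l0} and \eqref{noisy},
\[
n_D-Y_{\operatorname{sgn}X_D}\bigl(\Theta(u_D)-\alpha^{-1}\log|X_D|\bigr)\to0\quad\text{in probability}.
\]
The phase $\Theta(u_D)$ is continuous in $D$ and tends to infinity. So the limit points are exactly the $\mu_\theta$. The claims about atoms and support hold because $X$ has a positive density.

\emph{The limits are distinct.} Pull back to $\mathbb R/\Lambda\mathbb Z$ the part of $\mu_\theta$ carried by $Y_+$. Its first Fourier coefficient is $e^{-2\pi i\theta/\Lambda}\sigma^{i\Omega}f(m/\sigma)$, where
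\[
\Omega=\frac{2\pi}{\alpha\Lambda},\qquad f(v)=\E\bigl[(v+N)^{i\Omega};\,v+N>0\bigr].
\]
It remains to show that $f$ has no real zero. The heat equation and scaling give $f''+vf'=i\Omega f$. Suppose that $f(v_1)=0$. Multiply by $\bar fe^{v^2/2}$ and integrate by parts, using the Gaussian decay of $f$ and $f'$ at $-\infty$. This gives
\[
-\int_{-\infty}^{v_1}|f'|^2e^{v^2/2}dv=i\Omega\int_{-\infty}^{v_1}|f|^2e^{v^2/2}dv .
\]
So $f$ vanishes on a half-line, and hence everywhere. This is impossible, since $|f(v)|\to1$ as $v\to+\infty$.
\end{proof}

\section{Explosion outside the bursting regime}

We finally show that the bursting regime accounts for all heavy-tailed stationary behavior, apart from possible behavior on the thresholds $g_1=0$, $\kappa=0$ and $G=0$. Changing $A_R$ shifts $g_1$ and $G$ without changing $\cX_0$. So for given $B$ and $C$ with $\kappa\ne0$, at most two values of $A_R$ are left out.

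\begin{theorem}\label{rest}
Let $D>0$.
\begin{enumerate}
\item[(a)] If $g_1<0$, there is no explosion, there is a unique stationary distribution, and $u_R(z)=O(e^{-|g_1|R^2/(16D)})$.
\item[(b)] Let $g_1>0$. Explosion has positive probability from every initial condition in each of the following cases: (i) $\kappa<0$; (ii) $\kappa>0$ and $g_2=g_3$; (iii) $\kappa>0$, $g_2>g_3$ and $G>0$.
\item[(c)] In case (ii) with $g_2<0$, explosion is almost sure.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $k=|g_1|/(16D)$. For large $r$,
\[
(b\cdot\nabla+D\Delta)e^{kr^2}=\bigl(2kg\,r^3+16Dk^2r^3+O(r^2)\bigr)e^{kr^2}\le-1 .
\]
The claims follow as in \eqref{occ}.

(b) By ellipticity, it is enough to find one initial condition with positive probability of explosion. Call a compact invariant set $\cK\subset S^2$ a \emph{trap} if it has the following two properties. First, $g$ has positive mean for all invariant measures on $\cK$. Second, $\cK$ is the zero set of a smooth function $P\ge0$ with $\cX_0P\le0$ near $\cK$.

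Given a trap, Lemma~\ref{avg} provides $\psi$ with $g+\cX_0\psi\ge c$ near $\cK$. For large $K$, the function $f=P+K\rho e^{-\psi}$ satisfies $\cL f\le-\rho$ on $\{f\le f_0\}$, if $f_0$ is small. Starting from $f\le f_0/2$, the process stays in this set for all $\tau$ with probability at least $1/2$. The physical time $\int\rho\,d\tau$ spent there before leaving has finite mean. On the event of staying, $\tau=\int r\,dt$ therefore diverges at a finite time $t$, which is an explosion.

In case (i), $e_1$ is a hyperbolic sink and hence a trap, unless $g_1=g_2=g_3$. In that event the whole sphere is a trap.

In case (ii), equation \eqref{q} becomes $\cX_0q=-2(g_1-g_2)n_1^2q$. On the four arcs of $\{q=0\}$,
\[
\dot n_1=(1-n_1^2)\bigl((g_1-g_2)n_1\pm\sqrt{I_2I_3}\bigr).
\]
Since $\kappa>0$, these arcs are heteroclinic orbits between $e_1$ and $-e_1$. All invariant measures on them are carried by $\pm e_1$. So $\{q=0\}$ is a trap, with $P=q^2$.

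In case (iii), let $\Sigma=g_1+g_2+g_3$. Direct calculation gives
\[
\operatorname{div}\cX_0=\Sigma-3g,\qquad \operatorname{div}b=4\lambda+\Sigma r .
\]
Since $G>0$, the mean of $g$ is positive at $e_2$ or on some periodic orbit. If $\Sigma\le0$, the mean divergence there is negative. This set is then a hyperbolic attractor (use Lemma~\ref{geom} for $e_2$), and so it is a trap.

If $\Sigma>0$, fix $k>|\lambda|$ and let $t_j$ be the exit time from $\{|z|<j\}$. The function $f_j(z)=\E_z[1-e^{-kt_j}]$ solves $kf_j-b\cdot\nabla f_j-D\Delta f_j=k$ with zero boundary values. Multiplying by $f_j^3$ and integrating gives
\[
c\int(1+r)f_j^4\le\int f_j^3\le\Bigl(\int(1+r)f_j^4\Bigr)^{3/4}\Bigl(\int_{\mathbb R^4}(1+r)^{-3}\Bigr)^{1/4}.
\]
So $\int f_j^4$ is bounded in $j$. Without explosion, $f_j$ would increase to $1$ everywhere, which is a contradiction.

(c) Use the trap from case (ii). For small $q_0$ and large $r_1$, explosion has probability at least $1/2$ from $\{|q|\le q_0,\ r\ge r_1\}$. By Harnack's inequality, its probability is also bounded below on $\{r\le r_1\}$.

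The set $\{|q|\ge q_0\}$ is backward invariant. Its invariant measures are carried by $\{n_1=0\}$, where $g=g_2<0$. By Lemma~\ref{avg}, there is $\psi$ with $\cL(re^\psi)\le-cr$ on $\{|q|\ge q_0,\ r\ge r_1\}$, if $r_1$ is large. So the process almost surely leaves this region. The probability of explosion is thus bounded below over all initial conditions. By L\'evy's zero-one law, it equals one.
\end{proof}

The last example of~\cite{M} has $A=0.1-1.5i$, $B=-1-4i$ and $C=1-2i$. This gives $(g_i)=(0.2,-1.8,-1.8)$ and $\kappa=4$, so part (c) applies. The statistical limit cycle reported there can therefore only be a transient of \eqref{model}.

\section{Conclusion}

Off three threshold surfaces, the noisy Hopf normal form with exact or broken square symmetry has light tails, explodes, or bursts with an exact power law. In the bursting case the exponent \eqref{alpha} depends only on the cubic coefficients. The noise strength and the symmetry-breaking terms enter the tail through the constant \eqref{const}. Near an orbit which blows up, weak noise produces a burst of amplitude about $(\sqrt D\,|X|)^{-1/\alpha}$, with $X$ Gaussian. When the burst returns along a quasiperiodic orbit, as in the convection model, the logarithm of this amplitude sets the phase of the return. The state from which the next burst develops is then uncertain by an amount of order one, however weak the noise.

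Some questions remain open. The results concern tail probabilities, and pointwise asymptotics of the density have not been proved. The threshold surfaces have not been treated. Nor have we found how $\nu_D$ behaves as $D\to0$ when the noise-free attractor stays a fixed distance from $W^s$, as it does in the simulations of~\cite{M}. We expect $\nu_D$ to be exponentially small in that case, which would explain why those simulations show only the bulk of the distribution.

\end{document}
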